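\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\Um{\operatorname{Um}}
\def\E{\operatorname{E}}
\def\GL{\operatorname{GL}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\pr{\operatorname{pr}}
\def\tp{\operatorname{top}}
\def\ba{\mathbf a}
\def\be{\mathbf e}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\let\phi=\varphi
\let\epsilon=\varepsilon

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[Unimodular rows and the equivariant Serre problem]{Unimodular rows and the equivariant Serre problem for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group whose order is invertible in a field $k$. We find a constant $c(G)$ such that, over every representation $V$ of $G$, a $G$-vector bundle is trivial as soon as its fiber at the origin contains each irreducible representation at least $c(G)$ times. Thus the equivariant Serre problem, which has a negative answer in general, has a positive answer in a range independent of $V$. This follows from the transitivity of the elementary action on equivariant unimodular rows of length at least $c(G)$. The transitivity holds, in particular, over the skew group rings $k[V]\rtimes G$ and over their positive normal monoid rings.
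\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $k$ be a field and $G$ a finite group with $|G|\ne0$ in $k$. Given $G$-vector bundles $Q$ and $Q_0$ on an affine $G$-scheme, we call an equivariant surjection $Q_0\oplus Q^n\to Q$ a \emph{unimodular row}. An \emph{elementary transformation} composes it with an automorphism $1+\phi$, where $\phi$ is an equivariant map from one of the $n+1$ summands to another. For trivial $G$, trivial $Q$ of rank one and $Q_0=0$, these are the usual notions. By Bass's stable range theorem \cite{Bass}, the elementary action is transitive once $n$ exceeds the dimension of the scheme by two. Suslin \cite{Suslin} showed that, for trivial $G$, a factor which is an affine space does not count towards this dimension, and Gubeladze \cite{Gub} showed the same for a toric factor. We prove that an arbitrary representation of $G$ does not count either.

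For a subgroup $H\subset G$, let $\ell(H)$ be the maximal length of a chain of subgroups from $1$ to $H$. Put $\ell=\ell(G)$, let $s_j$ be the number of subgroups with $\ell(H)=j$, and set
$$
c(G)=6\prod_{j=0}^{\ell}\big(2+s_j|G|\big).
$$

\begin{theorem}\label{main}
Let $B$ be an affine $G$-scheme of finite type over $k$ and of dimension $d$, and let $Q,Q_0$ be $G$-vector bundles on $B$. Let $V$ be a finite-dimensional representation of $G$, and let $M$ be a positive normal affine monoid, possibly trivial, with $G$ acting trivially on $k[M]$. Then the elementary action on unimodular rows $Q_0\oplus Q^n\to Q$ over $B\times V\times\Spec k[M]$ is transitive for $n\ge c(G)+(\ell+1)d$.
\end{theorem}

The main application is to the \emph{equivariant Serre problem}. It asks whether a $G$-vector bundle on $V$ is trivial, i.e., isomorphic to $V\times F$ for a representation $F$.

\begin{theorem}\label{Serre}
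Let $\cP$ be a $G$-vector bundle on a finite-dimensional representation $V$. If every irreducible representation of $G$ occurs at least $c(G)$ times in the fiber of $\cP$ at the origin, then $\cP$ is trivial. In particular, $\cP\oplus(kG)^{c(G)}$ is trivial for all $V$ and all $\cP$.
\end{theorem}

For trivial $G$ the problem is settled by the Quillen--Suslin theorem. For complex reductive groups, Bass and Haboush \cite{BH} proved that every bundle on $V$ becomes trivial after adding a trivial bundle, which depends on the given one. Nontrivial bundles were found by Schwarz \cite{Schwarz} and Knop \cite{Knop}, and for finite groups by Masuda and Petrie \cite{MP}; they exist already for $S_3$ \cite{FMJ}. So some condition on the fiber is necessary in Theorem \ref{Serre}. Kraft and Schwarz \cite{KS} classified the bundles when the quotient of $V$ is one-dimensional. For abelian groups, Masuda, Moser-Jauslin and Petrie \cite{MMP} deduced a positive answer from Gubeladze's solution of Anderson's conjecture \cite{Anderson}, the rings of invariants being monoid rings in this case; see also \cite{KR}. For a general finite group, the best criterion known to us was Bass's cancellation theorem, which requires multiplicities growing with $\dim V$.

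Theorem \ref{main} can also be read in terms of rings. Take $Q_0=0$ and let $\Lambda$ be the ring of equivariant endomorphisms of $Q$ over $B\times V$. The theorem says that $\E_n(\Lambda[M])$ is transitive on $\Um_n(\Lambda[M])$. Hence, for $n$ in the stated range, stably free $\Lambda[M]$-modules of rank $n-1$ are free and $\GL_{n-1}(\Lambda[M])\to K_1(\Lambda[M])$ is surjective. The regular representation $Q=kG$ gives $\Lambda\cong k[B\times V]\rtimes G$, and $Q=k$ gives the ring of invariants.

We have not tried to optimize $c(G)$. For $G=1$ the theorem of \cite{Gub} has a better range and allows more general monoids and coefficient rings. The new content here is the case of non-abelian groups.

The difficulty is the one singled out in \cite{Gub}: there are too few changes of variables for producing monic polynomials. Nagata's substitution pushes a point to infinity in a general direction. An equivariant substitution must keep a point of $V^H$ inside $V^H$, and the locus to be avoided may be asymptotic to $V^H$. Our substitution therefore combines a general translation along $V^H$ with a unipotent linear map in the normal directions. That map squeezes a bounded set into a very thin neighborhood of a variety whose dimension depends only on $G$. Along this variety a point may travel far, but then a bounded number of its coordinates show that it has left $V^H$. These coordinates become parameters of a similar substitution for smaller subgroups, and the process ends after $\ell+1$ rounds.

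The remaining ingredients are adapted from known arguments. The patching lemmas go back to Quillen \cite{Quillen}, Suslin \cite{Suslin} and Vorst \cite{Vorst}. The passage to monoids uses Gubeladze's pyramidal descent and his idea of lifting a row to a covering polynomial ring \cite{Gub}.

\medskip Sections \ref{Rows} and \ref{Norms} are preparatory. The substitution is constructed in Section \ref{Monic}. Section \ref{Representations} proves Theorem \ref{main} for trivial $M$, and Theorem \ref{Serre}. Monoids are treated in Section \ref{Descent}.

\medskip\noindent\emph{Notation:} $T=B\times V$ and $C=k[T]^G$. We always assume $n\ge c(G)+(\ell+1)d$.

\section{Unimodular rows}\label{Rows}

\subsection{Rows over algebras} Put $Q_1=\cdots=Q_n=Q$ and pull all bundles back to $T$. The ring $\cE=\End_G(Q_0\oplus\cdots\oplus Q_n)$ is a module-finite $C$-algebra. It is the sum of the modules $\cE_{ij}=\Hom_G(Q_j,Q_i)$, and $\Lambda=\cE_{11}$. Tensor products are taken over $C$.

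Let $A$ be a commutative $C$-algebra. A \emph{row over $A$} is a tuple $\ba=(a_0,\ldots,a_n)$ with $a_j\in\cE_{1j}\otimes A$. It belongs to $\Um(A)$ if $\sum a_jb_j=1$ for some $b_j\in\cE_{j1}\otimes A$. The group $\E(A)$, generated by the elements $1+\phi$ with $\phi\in\cE_{ij}\otimes A$ and $i\ne j$, acts on $\Um(A)$ on the right. We write $\sim$ for lying in the same orbit, and put $\be=(0,1,0,\ldots,0)$. Equivariant surjections of bundles on affine schemes split, because $|G|$ is invertible. So Theorem \ref{main} asserts that $\Um(C[M])$ is a single orbit.

We denote by $I_p(\ba)$ the right ideal of $\Lambda\otimes A$ generated by $a_1,\ldots,a_p$. Since the bundles come from $B$, rows and elementary transformations can also be pulled back along equivariant morphisms over $B$.

\subsection{Patching} For $s\in A$ and $q\ge0$, let $\E^q\subset\E(A_s)$ be generated by the elements $1+s^q\phi$ with $\phi$ in the image of $\cE_{ij}\otimes A$, $i\ne j$. Thus $\E^0$ is the image of $\E(A)$.

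\begin{lemma}\label{dilation}
Fix $\epsilon=(1+\phi_1)\cdots(1+\phi_l)\in\E(A_s)$, written as a product of generators.
\begin{enumerate}[\rm(a)]
\item For every $q$ we have $\epsilon\E^N\epsilon^{-1}\subset\E^q$ for $N\gg0$.
\item For $N\gg0$ the following holds. If $\epsilon'$ is obtained by adding to each $\phi_\nu\in\cE_{ij}\otimes A_s$ an element of the image of $s^N\cE_{ij}\otimes A$, then $\epsilon\epsilon'^{-1}$ and $\epsilon^{-1}\epsilon'$ are in $\E^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $\epsilon=1+\psi$ is a generator. Let $\phi$ be in position $(i,j)$. If $\psi$ is not in position $(j,i)$, then
$$
\epsilon(1+s^N\phi)\epsilon^{-1}=(1+s^N\phi)\big(1+s^N(\psi\phi-\phi\psi)\big),
$$
and both factors are generators of $\E^q$ once $N$ is large in terms of $\psi$ and $q$. Otherwise choose $h\in\{1,\ldots,n\}\setminus\{i,j\}$. One of $Q_i,Q_j$ equals $Q_h$, so $\phi=\phi'\phi''$ with factors in positions $(i,h)$ and $(h,j)$. Then $1+s^{2N}\phi$ is the commutator of $1+s^N\phi'$ and $1+s^N\phi''$, to which the first case applies.

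(b) Both elements are products of conjugates of elements of $\E^N$, and the conjugating elements depend only on the given word for $\epsilon$.
\end{proof}

\begin{lemma}\label{patching}
Let $\ba(t)\in\Um(A[t])$. Assume that the elements $s\in A$ with $\ba\sim\be$ over $A_s[t]$ generate the unit ideal. Then $\ba(0)\sim\ba(1)$ over $A$.
\end{lemma}

\begin{proof}
The elements $s$ such that $\ba(c)\sim\ba(c+sc')$ for all $c,c'\in A$ form an ideal $I$. Suppose $\ba(t)\epsilon(t)=\be$ with $\epsilon\in\E(A_s[t])$. By Lemma \ref{dilation}(b), for $N\gg0$ the element $\epsilon(t)\epsilon(t+s^Ny)^{-1}$ is the image of some $\eta\in\E(A[t,y])$. Multiplying by $\eta(t,0)^{-1}$, we may assume $\eta(t,0)=1$. The row $\ba(t)\eta(t,y)-\ba(t+s^Ny)$ vanishes at $y=0$ and is killed by some power $s^{N'}$. It therefore vanishes after substituting $s^{N'}y$ for $y$. Hence $s^{N+N'}\in I$, and so $I=A$.
\end{proof}

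\subsection{General position} We will twice use Bass's lemma \cite[Ch.~III, \S2]{Bass}: if an element $a$ and a right ideal $I$ generate a semilocal ring as a right ideal, then $a+I$ contains a unit.

\begin{lemma}\label{semilocal}
Let $\ba\in\Um(A)$. If $I_{n-2}(\ba)$ contains an element $f\in A$ with $A/fA$ semilocal or zero, then $\ba\sim\be$.
\end{lemma}

\begin{proof}
By Bass's lemma we can make $a_{n-1}$ invertible in $\Lambda\otimes A/fA$ without changing the other entries. Then $1\in I_{n-1}(\ba)$, so we can make $a_n=1$. Such a row is equivalent to $\be$.
\end{proof}

For $\ba\in\Um(C)$, let $Y_p\subset T$ be the closed set where $(a_1,\ldots,a_p):Q^p\to Q$ is not surjective. A set of negative dimension is understood to be empty.

\begin{lemma}\label{position}
Assume $k$ is infinite and $p+q\le n$. Let finitely many morphisms $\Omega\to T$ from $k$-schemes of finite type be given. After elementary transformations changing only $a_{p+1},\ldots,a_{p+q}$, the preimage of $Y_{p+q}$ in each $\Omega$ has dimension at most $\dim\Omega-q$.

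Each of the $q$ steps has the form $a_i\mapsto a_i+\lambda\sum_{j\ne i}a_j\phi_j$. Once the $\phi_j$ are chosen, all but finitely many $\lambda\in k$ can be used.
\end{lemma}

\begin{proof}
It suffices to make $a_i$ invertible at finitely many given points of $T$, namely the images of the generic points of the preimages of $Y_{i-1}$. Write $a_ib_i+u=1$ with $u=\sum_{j\ne i}a_jb_j$. Apply Bass's lemma over the semilocalization of $C$ at the primes below the given points. We get $h\in\Lambda$, and $s\in C$ vanishing at none of the points, such that $a_i+s^{-1}uh$ is invertible at all of them. At each point $\det(a_i+\lambda uh)$ is therefore a nonzero polynomial in $\lambda$.
\end{proof}

\section{Norms, invariants, recurrences}\label{Norms}

\subsection{Norms} Below, $K$ is an arbitrary field extension of $k$ with a multiplicatively written valuation $|\cdot|$, of any rank, which is trivial on $k$. For a finite-dimensional $k$-space $X$ and $x\in X(K)$, let $|x|$ be the maximum of the values of the coordinates of $x$. This does not depend on the $k$-basis, and $k$-linear maps do not increase norms. If $f$ is a polynomial map over $k$ of degree at most $\kappa$, and $R\ge\max(1,|x|,|x'|)$, then
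\begin{equation}\label{Lipschitz}
|f(x)|\le R^\kappa,\qquad |f(x)-f(x')|\le R^{\kappa-1}|x-x'|.
\end{equation}
We fix a closed embedding of $B$ in an affine space, which defines $|b|$ for $b\in B(K)$.

For a finite-dimensional $k$-space $L$ of polynomials, put $|L(x)|=\max_{l\in L}|l(x)|$. The span $LL'$ of products satisfies $|LL'(x)|=|L(x)|\,|L'(x)|$.

Let $X$ be a representation of $G$. For a subgroup $H$, let $\pi_H=|H|^{-1}\sum_{h\in H}h$, and let $X_H^*$ be the space of linear forms vanishing on $X^H$. The distance to $X^H$ is
$$
\delta_H(x)=|x-\pi_Hx|=|X_H^*(x)|.
$$
Since $X^*_{\langle H,H'\rangle}=X^*_H+X^*_{H'}$, we have
\begin{equation}\label{join}
\delta_{\langle H,H'\rangle}(x)=\max\big(\delta_H(x),\delta_{H'}(x)\big).
\end{equation}

\begin{lemma}\label{invariants}
Let a finite group act linearly on $X$, where $\dim X=r$. Let $L$ be a stable space of forms of a common positive degree. Then there are invariants $g_1,\ldots,g_r$ vanishing at $0$ and an integer $e\ge1$ such that $\max_i|g_i(x)|=|L(x)|^e$ for all $K$ and all $x\in X(K)$.
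\end{lemma}

\begin{proof}
The graded algebra $\bigoplus_{i\ge0}L^i$ has dimension at most $r$ and is finite over its invariants. By graded Noether normalization it is finite over $k[g_1,\ldots,g_r]$ for some homogeneous invariants $g_i$ of positive degree, with zeros allowed. Passing to powers, we may assume that they lie in a common $L^e$. This gives the inequality $\le$. Every $l\in L$ satisfies a homogeneous integral equation over $k[g_1,\ldots,g_r]$, which gives $\ge$.
\end{proof}

\subsection{Recurrences}\label{Recurrences} Let $U=kG$ and $W=U^m$, and let $1\le r<m$. For $\xi=(\xi_1,\ldots,\xi_m)\in W$ put
$$
S\xi=(\xi_2,\ldots,\xi_m,0),\qquad \tp(\xi)=(\xi_1,\ldots,\xi_r)\in U^r.
$$
Let $\Sigma\subset W$ be the set of those $\xi$ which, for some $(\zeta_0:\cdots:\zeta_r)\in\PP^r$, satisfy
\begin{equation}\label{recurrence}
\zeta_0\xi_\nu+\zeta_1\xi_{\nu+1}+\cdots+\zeta_r\xi_{\nu+r}=0,\qquad\nu=1,\ldots,m-r.
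\end{equation}
Over any field, the coefficient matrix of (\ref{recurrence}) has rank $m-r$ whenever $\zeta\ne0$. So $\Sigma$ is closed and $\dim\Sigma\le r(1+|G|)$, whatever $m$ is.

\begin{lemma}\label{squeeze}
Let $\tau\in K^r$, $u\in W(K)$ and $\xi=(1-\sum_{i=1}^r\tau_iS^i)^{-1}u$.
\begin{enumerate}[\rm(a)]
\item $|\xi|\le\max(|\tp(\xi)|,|u|)$.
\item If $|\tau|<1$, then $|\xi-u|\le|\tau|\,|u|$.
\item If $|\tau|>1$, then $|\xi-\xi^0|\le|u|/|\tau|$ for some $\xi^0\in\Sigma(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $S$ is nilpotent, the inverse is a finite geometric series. This gives (b), and also (a) when $|\tau|\le1$. Assume $|\tau|>1$ and $\xi\ne0$. Let $i_0$ be the largest index with $|\tau_{i_0}|=|\tau|$. With $\xi_\nu=0$ for $\nu>m$, we have
\begin{equation}\label{inhomogeneous}
\xi_\nu-\tau_1\xi_{\nu+1}-\cdots-\tau_r\xi_{\nu+r}=u_\nu,\qquad\nu=1,\ldots,m.
\end{equation}
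Let $\nu_0$ be the smallest index with $|\xi_{\nu_0}|=|\xi|$. If $\nu_0\le r$, then (a) is clear. Otherwise, in the equation for $\nu=\nu_0-i_0$, the term $\tau_{i_0}\xi_{\nu_0}$ is strictly larger than the other terms on the left. Then $|\tau|\,|\xi|\le|u|$, and (a) follows.

For (c), divide the first $m-r$ equations (\ref{inhomogeneous}) by $\tau_{i_0}$. The resulting matrix has entries in the valuation ring and rank $m-r$ over the residue field, so it has a right inverse over the valuation ring. Hence these equations have a solution $\eta$ with $|\eta|\le|u|/|\tau|$. Take $\xi^0=\xi-\eta$.
\end{proof}

\section{Monic elements}\label{Monic}

\subsection{The substitution} Let $\cH_j$ be the set of subgroups with $\ell(H)=j$. Define representations $X_j$, of dimensions $r_j$, by descending induction:
$$
X_{\ell+1}=k,\qquad X_j=X_{j+1}\oplus k^{r_{j+1}}\oplus\bigoplus_{H\in\cH_j}U^{r_{j+1}}.
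$$
Here $G$ acts trivially on the copies of $k$, and $g\in G$ maps the summand indexed by $H$ to the one indexed by $gHg^{-1}$ through its action on $U$. Thus $r_j=(2+s_j|G|)r_{j+1}\ge3r_{j+1}$ and $c(G)=6r_0$. Put $p_0=0$ and $p_{j+1}=p_j+d+3r_j$. Then
$$
p_{\ell+1}\le(\ell+1)d+\tfrac92r_0\le n-2.
$$
Choose $m>r_0$ and an equivariant linear surjection $\pr:W=U^m\to V$.

\begin{proposition}\label{substitution}
Assume $k$ is infinite. Let $\ba\in\Um(C)$ and $0\le j\le\ell+1$. After transforming $\ba$ by steps as in Lemma \ref{position}, there is an equivariant morphism $\Theta_j:X_j\times W\to V$ with $\Theta_j(0,v)=\pr(v)$ and with the following property. If a $K$-point $(b,x,v)$ of $B\times X_j\times W$ satisfies
\begin{equation}\label{bad}
|b|\le1,\qquad|x|>1,\qquad|v|\le|x|,\qquad\big(b,\Theta_j(x,v)\big)\in Y_{p_j},
\end{equation}
then $\delta_H(x)\le|x|^{-1}$ for some subgroup $H$ with $\ell(H)\ge j$.
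\end{proposition}

\begin{proof}
For $j=0$ take $\Theta_0(x,v)=\pr(v)$ and $H=1$. Suppose $\Theta_j$ has been constructed for some $j\le\ell$. Write $X=X_{j+1}$, $r=r_{j+1}$ and $s=s_j$, and use Section \ref{Recurrences} with this $r$.

\medskip\noindent\emph{Step 1. General position.} For $H\in\cH_j$ consider the morphism
$$
\Omega_H=B\times X_j\times\Sigma\times W^H\longrightarrow T,\qquad(b,x',\xi,w)\mapsto\big(b,\Theta_j(x',\xi+w)\big).
$$
Since $r(3+|G|)\le2r_j$, we have $\dim\Omega_H\le(p_{j+1}-p_j)+\dim W^H-2r$. By Lemma \ref{position} we can arrange that the preimage of $Y=Y_{p_{j+1}}$ in each $\Omega_H$ has dimension at most $\dim W^H-2r$. This does not change $Y_{p_j}$, which contains $Y$.

Project the preimage to $W^H$, add the origin and take the closure. As $\dim W^H\ge m\ge2r$, the result has codimension at least $2r$. Passing to the ideal of leading forms preserves dimension. Hence there is a finite set $\cF_H$ of nonconstant polynomials $h(w)$ which vanish on the preimage of $Y$ in $\Omega_H$, and whose leading forms $h^+$ cut out a cone $Z_H\subset W^H$ of codimension at least $2r$. Taking powers, we may assume that all these polynomials, for all $H$, have the same degree $D\ge1$.

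\medskip\noindent\emph{Step 2. Directions of translation.} Let $X^H_\circ\subset X^H$ be the complement of the subspaces $X^{H'}$ with $\ell(H')>j$. We claim that there are equivariant morphisms $c_1,\ldots,c_r:X\to W$ such that, over the algebraic closure of $k$,
\begin{equation}\label{directions}
\textstyle\sum_i\lambda_ic_i(x)\notin Z_H\qquad\text{for all }H\in\cH_j,\ x\in X^H_\circ,\ \lambda\ne0.
\end{equation}
Indeed, a point $x\in X^H_\circ$ has stabilizer $H$. By interpolation on its orbit and averaging, equivariant maps of degree at most $|G|$ take every value in $W^H$ at $x$. So, in the space of $r$-tuples of such maps, those violating (\ref{directions}) at a given $(x,[\lambda])$ have codimension at least $2r$. Since $\dim(X^H_\circ\times\PP^{r-1})<2r$, a general tuple over $k$ satisfies (\ref{directions}).

\medskip\noindent\emph{Step 3. Two inequalities.} There is an integer $\kappa\ge2s$, bounding the degrees of the $c_i$, such that the following hold for every $H\in\cH_j$ and every $K$.
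\begin{enumerate}[\rm(A)]
\item Let $(b,x',\xi,w)\in\Omega_H(K)$ and $\eta\in W(K)$. Assume $|b|\le1$ and that $x',\xi,w$ have norm at most $R$, where $R\ge1$. If $|\eta|<R^{-\kappa}$ and $(b,\Theta_j(x',\xi+w+\eta))\in Y$, then $|h(w)|<1$ for all $h\in\cF_H$.
\item Let $x_0\in X^H(K)$ and $\rho\ge\max(1,|x_0|)$. If $\delta_{H'}(x_0)\ge\rho^{-1}$ whenever $\ell(H')>j$, then for all $\lambda\in K^r$
$$
\max_{h\in\cF_H}\big|h^+\big(\textstyle\sum_i\lambda_ic_i(x_0)\big)\big|\ge|\lambda|^D\rho^{-\kappa}.
$$
\end{enumerate}

For (A), the Nullstellensatz expresses a power of $h$ as a combination, with fixed polynomial coefficients, of the pull-backs to $\Omega_H$ of equations of $Y$. By (\ref{Lipschitz}) this combination has value at most $|\eta|R^\kappa$ if $\kappa$ is large.

For (B), consider the products $\lambda_i\prod_{\ell(H')>j}l_{H'}(x_0)$, where $l_{H'}$ runs over a basis of $X^*_{H'}$. By (\ref{directions}) they vanish on the common zeros of the polynomials $h^+(\sum\lambda_ic_i(x_0))$, $h\in\cF_H$. So for some $N\ge D$ their $N$-th powers are combinations of these polynomials, with coefficients homogeneous of degree $N-D$ in $\lambda$. The largest product has value at least $|\lambda|\rho^{-q}$, where $q$ is the number of subgroups $H'$ involved. Now (\ref{Lipschitz}) gives (B).

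\medskip\noindent\emph{Step 4. The map $\Theta_{j+1}$.} By Lemma \ref{invariants} there are $G$-invariants $f_1,\ldots,f_r$ on $X$ and $e\ge1$ with $\max_i|f_i(x)|=|x|^e$. For $H\in\cH_j$ put
$$
L_H=(X^*)^s\prod_{H'\in\cH_j\setminus\{H\}}X^*_{H'},\qquad\text{so that}\qquad|L_H(x)|=|x|^s\prod_{H'\in\cH_j\setminus\{H\}}\delta_{H'}(x).
$$
Apply Lemma \ref{invariants} to $L_H$ and the normalizer of $H$, for one $H$ in each conjugacy class, and transport the result by $G$. We obtain polynomials $g_{H,1},\ldots,g_{H,r}$ vanishing at $0$, and integers $e_H\ge1$, with
$$
\max_i|g_{H,i}(x)|=|L_H(x)|^{e_H},\qquad g_{\gamma H\gamma^{-1},i}(\gamma x)=g_{H,i}(x)\quad(\gamma\in G).
$$
Only now do we choose exponents:
$$
\alpha=\kappa D+2,\qquad\beta=\alpha+\kappa,\qquad\mu=e\beta(\kappa+1)+1.
$$
Define the following polynomial functions of $(x,v)\in X\times W$, where $1\le i\le r$ and $H\in\cH_j$:
\begin{gather*}
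\lambda_i=f_i(x)^\alpha,\qquad\sigma_i=f_i(x)^\beta,\qquad\tau_{H,i}=g_{H,i}(x)^\mu,\\
u=v+\sum_i\lambda_ic_i(x),\qquad u_H=u-\pi_Hu,\qquad\xi_H=\Big(1-\sum_i\tau_{H,i}S^i\Big)^{-1}u_H,\\
y=u+\sum_H(\xi_H-u_H),\qquad z_H=\tp(\xi_H-u_H).
\end{gather*}
Set
$$
x'=\big(x,\sigma,(z_H)_H\big)\in X_j,\qquad\Theta_{j+1}(x,v)=\Theta_j(x',y).
$$
The map $(x,v)\mapsto(x',y)$ is equivariant and sends $(0,v)$ to $(0,v)$. So $\Theta_{j+1}$ is equivariant and $\Theta_{j+1}(0,v)=\pr(v)$.

\medskip\noindent\emph{Step 5. Using the induction hypothesis.} Let $(b,x,v)$ satisfy (\ref{bad}) for $j+1$, and put $\rho=|x|>1$. Suppose, for a contradiction, that
\begin{equation}\label{far}
\delta_{H'}(x)>\rho^{-1}\qquad\text{whenever }\ell(H')>j.
\end{equation}
We have $|\lambda|=\rho^{e\alpha}$, $|\sigma|=\rho^{e\beta}$ and
\begin{equation}\label{sizes}
|u|\le|\lambda|\rho^\kappa\le|\sigma|.
\end{equation}
By Lemma \ref{squeeze}(a), $|\xi_H|\le\max(|z_H|,|u|)$ for every $H\in\cH_j$. Therefore $|y|\le|x'|$, and $(b,x',y)$ satisfies (\ref{bad}) for $j$. So there is a subgroup $H$ with $\ell(H)\ge j$ and
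$$
\delta_H(x')\le|x'|^{-1}\le|\sigma|^{-1}.
$$
Fix this $H$. We have $\delta_H(x)\le|\sigma|^{-1}$, so $H\in\cH_j$ by (\ref{far}). Since $S$ commutes with $\pi_H$, we have $\pi_Hz_H=0$. Hence $|z_H|\le\delta_H(x')\le1$, and consequently $|\xi_H|\le|\sigma|$.

\medskip\noindent\emph{Step 6. The normal directions.} Let $H'\in\cH_j\setminus\{H\}$. Then $\ell(\langle H,H'\rangle)>j$, so $\delta_{H'}(x)>\rho^{-1}$ by (\ref{join}) and (\ref{far}). It follows that
$$
|L_H(x)|\ge\rho,\qquad|L_{H'}(x)|\le\rho^{2s-2}\delta_H(x)\le\rho^{-1},
$$
where the last inequality uses $\kappa\ge2s$. Thus $|\tau_H|\ge\rho^\mu$ and $|\tau_{H'}|\le\rho^{-\mu}$. By Lemma \ref{squeeze}(b,c),
$$
|\xi_{H'}-u_{H'}|\le\rho^{-\mu}|\sigma|,\qquad|\xi_H-\xi^0|\le\rho^{-\mu}|\sigma|
$$
for some $\xi^0\in\Sigma(K)$. With $w=\pi_Hu$ we obtain
$$
y=\xi^0+w+\eta,\qquad|\eta|\le\rho^{-\mu}|\sigma|<|\sigma|^{-\kappa}.
$$
The norms of $x'$, $\xi^0$ and $w$ are at most $|\sigma|$. So (A) yields
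\begin{equation}\label{small}
|h(w)|<1\qquad\text{for all }h\in\cF_H.
\end{equation}

\medskip\noindent\emph{Step 7. The fixed directions.} Put $x_0=\pi_Hx$ and $w_0=\sum_i\lambda_ic_i(x_0)\in W^H(K)$. We have $|x-x_0|\le|\sigma|^{-1}$. So by (\ref{Lipschitz}) and (\ref{sizes}),
$$
|w-w_0|\le\max\big(|v|,\ |\lambda|\rho^\kappa|\sigma|^{-1}\big)\le\rho.
$$
Both $w$ and $w_0$ have norm at most $|\lambda|\rho^\kappa$. Since $|\lambda|>\rho^{\kappa D+1}$, every $h\in\cF_H$ satisfies
$$
|h(w)-h^+(w_0)|\le\rho\,\big(|\lambda|\rho^\kappa\big)^{D-1}<|\lambda|^D\rho^{-\kappa}.
$$
On the other hand, (\ref{far}) also holds for $x_0$, because $|x-x_0|\le\rho^{-1}$. By (B), some $h\in\cF_H$ has $|h^+(w_0)|\ge|\lambda|^D\rho^{-\kappa}>1$. For this $h$ we get $|h(w)|>1$, contradicting (\ref{small}).
\end{proof}

\subsection{Arbitrary fields} We now drop the assumption that $k$ is infinite. The variable $t$ below supplies the general constants.

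\begin{theorem}\label{monic}
For every $\ba\in\Um(C[t])$ there exist
\begin{enumerate}[\rm(a)]
\item a product of generators $\epsilon=\prod_i(1+t^{N_i}\phi_i)\in\E(C[t])$, in which each $N_i$ may be taken arbitrarily large after $\phi_i$ has been fixed,
\item an equivariant homomorphism of $k[B][t]$-algebras $\theta:k[T][t]\to k[T][t,x]$ which is the identity modulo $x$,
\item a polynomial $f\in C[t,x]$ whose leading coefficient with respect to $x$ is a nonzero element of $k[t]$,
\end{enumerate}
such that $f\in I_{n-2}\big(\theta(\ba\epsilon)\big)$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{substitution} over the field $k(t)$, with $j=\ell+1$. In each step of Lemma \ref{position}, take for $\lambda$ a common denominator of the $\phi_j$ times a large power of $t$. This gives $\epsilon$.

Compose $\Theta_{\ell+1}$ with an equivariant linear section of $\pr$. We get $\Theta:\mathbb A^1\times V\to V$ over $k(t)$ with $\Theta(0,v)=v$. No subgroup has $\ell(H)>\ell$. So on the closed set $\{(b,x,v):(b,\Theta(x,v))\in Y_{n-2}\}$, the conditions $|b|,|v|\le1$ imply $|x|\le1$. By the valuative criterion for integrality, some polynomial monic in $x$ vanishes on this set. A power $f$ of the product of its $G$-conjugates annihilates the cokernel of the pulled back map $Q^{n-2}\to Q$. Thus $f\cdot1_Q$ factors through this map, and by averaging it does so equivariantly.

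Since $\Theta(0,v)=v$, rescaling $x$ by a nonzero element of $k[t]$ removes the denominators from $\Theta$. Let $\theta$ be the induced homomorphism. Finally, multiply $f$ by a nonzero element of $k[t]$ to clear the remaining denominators.
\end{proof}

\section{Rows and bundles over representations}\label{Representations}

\begin{proof}[Proof of Theorem \ref{main} for trivial $M$]
Let $\ba\in\Um(C)$. Regard it as a row over $C[t]$ and apply Theorem \ref{monic}. In $\theta(\ba\epsilon)$ substitute $tv$ for $v\in V$ and $t^N(t-1)$ for $x$, and call the result $\ba'(t)\in\Um(C[t])$. For $N\gg0$ this substitution turns $f$ into a polynomial in $t$ with leading coefficient in $k\setminus\{0\}$.

By Lemma \ref{semilocal}, $\ba'\sim\be$ over $C_{\mathfrak p}[t]$ for every maximal ideal $\mathfrak p\subset C$, and hence over $C_s[t]$ for some $s\notin\mathfrak p$. Lemma \ref{patching} gives
$$
\ba\sim\ba\epsilon(1)=\ba'(1)\sim\ba'(0).
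$$
The row $\ba'(0)$ is pulled back from $B$. The ring $\End_G(Q)$ over $B$ is module-finite over the $d$-dimensional Noetherian ring $k[B]^G$, so it has stable rank at most $d+1$ \cite[Ch.~V, \S3]{Bass}. We can therefore transform $\ba'(0)$ into a row with $1\in I_{d+1}$, and Lemma \ref{semilocal} applies with $f=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Serre}]
The $G$-vector bundles on $V$ are the finitely generated projective modules over $k[V]\rtimes G$. This is a graded Noetherian ring of finite global dimension whose degree zero part is the semisimple ring $kG$. Therefore $K_0(kG)\to K_0(k[V]\rtimes G)$ is an isomorphism \cite[\S6, Theorem 7]{QuillenK}, with inverse given by the fiber at the origin.

Let $F$ be the fiber of $\cP$, and denote trivial bundles by their fibers. Then $\cP\oplus F'\cong F\oplus F'$ for some representation $F'$, which we choose of minimal dimension. Suppose $F'=F''\oplus Q$ with $Q$ irreducible. By assumption, $F\oplus F'\cong Q_0\oplus Q^n$ with $n=c(G)+1$ and some representation $Q_0$. The projection $\cP\oplus F''\oplus Q\to Q$ thus defines a unimodular row. By Theorem \ref{main}, with $B$ a point and $M$ trivial, it is equivalent to $\be$. Comparing kernels, we get
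$$
\cP\oplus F''\cong Q_0\oplus Q^{n-1}\cong F\oplus F'',
$$
contrary to minimality. Hence $F'=0$.
\end{proof}

\section{Pyramidal descent}\label{Descent}

\subsection{Polytopes} In this section monoids are written multiplicatively, and $M$ is positive, normal and affine. We use the notation of \cite{Gub}. Thus $\Phi(M)$ is a polytopal cross-section of the cone of $M$, the submonoid lying over $P\subset\Phi(M)$ is $M(P)$, and $M_*$ consists of $1$ and the elements in the relative interior of the cone.

A \emph{pyramidal decomposition} $\Phi(M)=\Delta\cup\Gamma$ cuts off one vertex by a rational hyperplane, leaving a polytope $\Gamma$ of full dimension \cite[Definition 3.1]{Gub}. Let $t\in M$ be the generator over this vertex. Let $\deg$ be an integral linear form defining the hyperplane, with $\deg t>0$. An element of $R[M]$ is \emph{monic} if it has a single term of maximal degree, and this term is a unit of $R$ times a positive power of $t$.

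We quote three facts, in which $R$ is a commutative local ring. They are Lemmas 5.1, 8.2 and 8.3 of \cite{Gub}; the last two come from \cite{Swan} and \cite{Anderson}.
\begin{enumerate}[\rm(P1)]
\item If $f\in R[M]$ is monic, then $R[M]/(f)$ is integral, and hence finite, over $R[M(\Gamma)]$.
\item If $s\in R[M(\Gamma)_*]$ has invertible constant term, then $R[M(\Gamma)_*]/(s)\to R[M_*]/(s)$ is an isomorphism.
\item For every nonempty open subset of $\Phi(M)$ there is a finite sequence of rational polytopes which starts with $P_1=\Phi(M)$ and ends inside that subset, such that at each step either $P_{i+1}$ is the part $\Gamma$ of a pyramidal decomposition of $P_i$, or $P_i\subset P_{i+1}\subset P_1$.
\end{enumerate}

We prove Theorem \ref{main} by induction on the rank of $M$, for all $V$ simultaneously. A free monoid can be absorbed into $V$, so Section \ref{Representations} covers all free monoids, including those of rank at most one. From now on $M$ has rank at least two, and the theorem is assumed for smaller ranks.

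\subsection{Local descent}

\begin{lemma}\label{pyramidal-monic}
Fix a pyramidal decomposition of $\Phi(M)$. Every $\ba\in\Um(C[M])$ is equivalent to a row $\ba'$ for which $I_{n-2}(\ba')$ contains a monic element of $C[M]$.
\end{lemma}

\begin{proof}
By \cite[Lemma 2.6(a)]{Gub}, $M[t^{-1}]=t^{\ZZ}\times M_0$ with $M_0$ positive, normal, affine and of smaller rank. Choose a positive grading $\deg_0$ on $M_0$. Replacing each $y\in M_0$ by $t^{-q\deg_0y}y$ with $q\gg0$, we achieve
$$
C[M]\subset C[t][M_0]\subset C[M]_t.
$$
The induction hypothesis for $V\oplus k$ and $M_0$ gives $\ba=\be\epsilon_0$ with $\epsilon_0\in\E(C[t][M_0])$.

Map a polynomial ring onto this ring by $\pi:C[t][y_1,\ldots,y_l]\to C[t][M_0]$, and lift $\epsilon_0$ to an elementary transformation $\tilde\epsilon_0$. Apply Theorem \ref{monic} to the representation $V\oplus k^l$ and the row $\be\tilde\epsilon_0$. Take the exponents $N_i$ so large that $\pi(\epsilon)\in\E(C[M])$, and put $\omega=\tilde\epsilon_0\epsilon$. Then $\be\pi(\omega)\sim\ba$ over $C[M]$.

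Let $\theta_N$ be $\theta$ followed by $x\mapsto t^N$. For each factor $1+\phi$ of $\omega$, the element $\theta\phi-\phi$ is divisible by $x$. So $\pi(\theta_N\phi-\phi)$ lies in $t^{N-N_0}\cE\otimes C[M]$, with $N_0$ independent of $N$. By Lemma \ref{dilation}(b) with $s=t$, we have $\pi(\omega)^{-1}\pi(\theta_N\omega)\in\E(C[M])$ for $N\gg0$. Hence $\ba'=\be\pi(\theta_N\omega)$ is a row over $C[M]$ equivalent to $\ba$.

Over $C[M]_t$, the ideal $I_{n-2}(\ba')$ contains $\pi(f|_{x=t^N})$. The leading coefficient of $f$ is in $k[t]\setminus\{0\}$ and $\deg t>0$. So for $N\gg0$ this element has a single term of maximal degree, which is a nonzero constant times a power of $t$. Multiplying by a large power of $t$ gives the required element.
\end{proof}

We need two observations. First, let $\ba$ be a row with $\sum a_jb_j=1$, congruent to $\be$ modulo an ideal $J$. Then
\begin{equation}\label{inverse}
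a_1+\textstyle\sum_ja_jb_j(1-a_1)=1.
\end{equation}
So $\ba$ has a right inverse which is congruent modulo $J$ to the transpose of $\be$.

The second is a rescaling trick of Roitman. Let $R=C_{\mathfrak p}$ for a maximal ideal $\mathfrak p$, and let $\ba\in\Um(R[M])$. By Lemma \ref{semilocal} with $f=0$, we can assume that the constant term of $\ba$ is $\be$. Fix a positive grading of $M$. For $s\in C\setminus\mathfrak p$, multiplying monomials of degree $i$ by $s^i$ is an automorphism of $R[M]$. One such rescaling clears the denominators in $\ba$ and in the right inverse (\ref{inverse}), and a second makes their product equal to $1$ over $C[M]$. So, up to rescaling, $\ba$ comes from $\Um(C[M])$. In particular, $\Um(R[M'])$ is a single orbit for every free monoid $M'$.

\begin{lemma}\label{descent}
Let $R=C_{\mathfrak p}$, and let $\Phi(M)=\Delta\cup\Gamma$ be a pyramidal decomposition. Put $A=R[M(\Gamma)_*]$ and $A'=R[M_*]$. Then every $\ba\in\Um(A')$ is equivalent to an element of $\Um(A)$.
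\end{lemma}

\begin{proof}
Shrink $\Phi(M)$ slightly towards a rational interior point of $\Gamma$. We get a polytope $P'=\Delta'\cup\Gamma'$ with $\ba\in\Um(R[M(P')])$, where $M(P')\subset M_*$ and $M(\Gamma')\subset M(\Gamma)_*$. Rescaling preserves monic elements. So by Lemma \ref{pyramidal-monic}, applied to $M(P')$, we can assume that $I_{n-2}(\ba)$ contains a monic $f\in R[M(P')]$.

Invert all elements of $R[M(\Gamma')]$ with invertible constant term. Then $R[M(\Gamma')]$ becomes local, and $R[M(P')]/(f)$ becomes semilocal by (P1). Lemma \ref{semilocal} now gives $\ba\epsilon=\be$ with $\epsilon\in\E(A'_s)$, for some $s\in A$ with invertible constant term.

We have $\E(A'_s)=\E(A')\E(A_s)$. Indeed, let $\gamma\in\E(A_s)$ and let $1+s^{-i}\phi$ be a generator with $\phi$ defined over $A'$. By (P2) we can write $\phi=\phi_0+s^N\phi_1$ with $\phi_0$ over $A$ and $\phi_1$ over $A'$. Then
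$$
\gamma(1+s^{-i}\phi)=\big(\gamma(1+s^{N-i}\phi_1)\gamma^{-1}\big)\cdot\gamma(1+s^{-i}\phi_0),
$$
and the first factor is in $\E(A')$ for $N\gg0$ by Lemma \ref{dilation}(a).

Write $\epsilon=\epsilon_1\epsilon_2$ accordingly. The row $\ba\epsilon_1=\be\epsilon_2^{-1}$ is defined over both $A'$ and $A_s$. The element $s$ acts injectively on $A'$ and on $\cE\otimes A'$, because its constant term is invertible. By (P2) it acts bijectively on $A'/A$, and hence on $\cE\otimes(A'/A)$. So the row is defined over $A$. It is unimodular over $A_s$ and over $A/sA=A'/sA'$, and therefore over $A$.
\end{proof}

\subsection{Global descent}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $\Um(C[M_*])$ is a single orbit. The interior of the cone of $M$ contains a basis of the group generated by $M$ \cite[Lemma 2.5(d)]{Gub}. This basis generates a free monoid $M'\subset M_*$ of full rank. Apply (P3) to the interior of $\Phi(M')$, and Lemma \ref{descent} to the monoids $M(P_i)$. It follows that, for each maximal ideal $\mathfrak p\subset C$, every unimodular row over $C_{\mathfrak p}[M_*]$ is equivalent to one over $C_{\mathfrak p}[M']$, and so to $\be$.

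Given $\ba\in\Um(C[M_*])$, form the Swan--Weibel homotopy $\ba(z)$ by multiplying the monomials of degree $i$, for a positive grading, by $z^i$. Then $\ba(z)\sim\be$ over each $C_{\mathfrak p}[M_*][z]$. By Lemma \ref{patching} and Section \ref{Representations}, $\ba=\ba(1)\sim\ba(0)\sim\be$.

For a proper face $F$ of $\Phi(M)$, the monoid $M(F)_*$ is a filtered union of positive normal affine monoids of smaller rank. So $\Um(C[M(F)_*])$ is a single orbit as well.

List the nonempty faces $F_1,\ldots,F_q$ of $\Phi(M)$ in order of nondecreasing dimension. Let $J_i\subset C[M]$ be the ideal spanned by the sets $M(F_j)_*\setminus\{1\}$ with $j>i$. Then $C[M]/J_0=C$ and $J_q=0$. Any $\ba\in\Um(C[M])$ can be made congruent to $\be$ modulo $J_0$. Suppose $\ba\equiv\be$ modulo $J_{i-1}$. Its image modulo $J_i$ is a row over the subring $C[M(F_i)_*]$, and is unimodular there by (\ref{inverse}). So an element of $\E(C[M(F_i)_*])\subset\E(C[M])$ makes $\ba$ congruent to $\be$ modulo $J_i$. After $q$ steps we reach $\be$.
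\end{proof}

\medskip\noindent\emph{Question.} Is there a constant $c$, independent of $G$, such that $\cP\oplus(kG)^c$ is trivial for every $G$-vector bundle $\cP$ on every representation of $G$?

\end{document}
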